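\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\s}{\sigma}
\newcommand{\p}{\partial}
\newcommand{\pb}{\bar\partial}
\newcommand{\osc}{\operatorname{osc}}

\begin{document}

\title[Mass quantization for an affine Toda system]
{A short proof of mass quantization for an affine Toda system corresponding to minimal surfaces in ${\mathbb S}^4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Liu and Wang on the blow-up values of the affine Toda system
\begin{align*}
-\Delta u^1&=e^{u^1}-e^{u^3},\\
-\Delta u^2&=e^{u^2}-e^{u^3},\\
-\Delta u^3&=-\tfrac12e^{u^1}-\tfrac12e^{u^2}+e^{u^3}.
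\end{align*}
If a sequence of solutions in the unit disk has bounded energy and bounded boundary oscillation, and blows up only at the origin, then its local masses $\s_1,\s_2,\s_3$ are multiples of $4$, not all zero, and
\[
(\s_1-\s_3)^2+(\s_2-\s_3)^2=4(\s_1+\s_2+2\s_3).
\]
The proof extracts no bubbles and uses no classification theorem. We show that a positive function $\tau$ with $\Delta\log\tau=\frac12e^{u^i}$ satisfies $\Delta^m\tau\ge0$ for every $m$. Suitably normalized, these functions therefore converge smoothly across the blow-up point. The limit vanishes there to even order, and $\s_i$ is twice that order. The relation $u^1+u^2+2u^3=0$ is not needed.
\end{abstract}
\maketitle

\section{Introduction}

Solutions of a conformally invariant equation in two dimensions can lose compactness by concentrating energy at a point. To describe the solution space one first has to know how much energy can concentrate. For the Liouville equation $-\Delta u=e^u$ the amount is a multiple of $8\pi$, by the work of Brezis--Merle \cite{BM} and Li--Shafrir \cite{LS}. The same question arises for the Toda systems
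\[
-\Delta u^i=\sum_j a_{ij}e^{u^j}.
\]
When $(a_{ij})$ is the Cartan matrix of a simple Lie algebra, it was studied by Jost--Lin--Wang \cite{JLW} and Lin--Yang--Zhong \cite{LYZ}, among others. Recently Nie \cite{Nie} settled it for all simple Lie algebras in the case of constant coefficients.

For affine Toda systems the Cartan matrix is singular, and infinitely many blow-up values occur. The first example is the sinh-Gordon equation $-\Delta u=\lambda(e^u-e^{-u})$, whose blow-up was investigated by Spruck \cite{Sp} and Ohtsuka--Suzuki \cite{OS}. Jost--Wang--Ye--Zhou \cite{JWYZ} proved quantization for it by way of harmonic maps and constant mean curvature surfaces. Jevnikar--Wei--Yang \cite{JWY} then gave an analytic proof which allows variable coefficients. Liu and Wang \cite{LW} extended the quantization to the system
\begin{equation}\label{sys}
\begin{aligned}
-\Delta u^1&=e^{u^1}-e^{u^3},\\
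-\Delta u^2&=e^{u^2}-e^{u^3},\\
-\Delta u^3&=-\tfrac12e^{u^1}-\tfrac12e^{u^2}+e^{u^3},
\end{aligned}
\end{equation}
which comes from superconformal minimal surfaces in ${\mathbb S}^4$ \cite{FPPS} and appears in \cite{FG}. Our purpose is to give a short proof of their theorem.

Throughout, $B_r\subset\C$ is the disk of radius $r$ centered at $0$. Solutions belong to $C^2(B_1)\cap C(\overline{B_1})$, so they are smooth in $B_1$.

\begin{thm}\label{thm:main}
Let $(u^1_k,u^2_k,u^3_k)$ be a sequence of solutions of \eqref{sys} in $B_1$ such that
\begin{equation}\label{bounds}
\int_{B_1}e^{u^i_k}\,dx\le C,\qquad \osc_{\p B_1}u^i_k\le C,\qquad i=1,2,3,
\end{equation}
and such that, for every compact set $K\subset\overline{B_1}\setminus\{0\}$,
\begin{equation}\label{blowup}
\max_i\max_Ku^i_k\le C(K),\qquad\text{while}\quad\max_i\max_{\overline{B_1}}u^i_k\to+\infty.
\end{equation}
Then the local masses
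\begin{equation}\label{mass}
\s_i=\frac1{2\pi}\lim_{\delta\to0}\lim_{k\to\infty}\int_{B_\delta}e^{u^i_k}\,dx
\end{equation}
form a vector in
\[
\mathbf V=\big\{\s\in(4\Z_{\ge0})^3\setminus\{0\}\ :\ (\s_1-\s_3)^2+(\s_2-\s_3)^2=4(\s_1+\s_2+2\s_3)\big\}.
\]
\end{thm}

As usual, the limits in \eqref{mass} are taken along a subsequence for which they exist. The proof provides such a subsequence, and passing to a further one does not change them.

The parametrization in \cite{LW} follows at once. For $\s\in\mathbf V$, the numbers $m_j=(\s_j-\s_3)/4$, $j=1,2$, are integers, and the quadratic relation gives
\[
\s_3=m_1(m_1-1)+m_2(m_2-1),\qquad \s_1=\s_3+4m_1,\qquad \s_2=\s_3+4m_2.
\]
Divisibility of $\s_3$ by $4$ means that, modulo $4$, the integers $m_1,m_2$ lie both in $\{0,1\}$ or both in $\{2,3\}$.

Theorem \ref{thm:main} is \cite[Theorem 1.1]{LW} with one hypothesis removed, namely
\begin{equation}\label{constraint}
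u^1_k+u^2_k+2u^3_k=0.
\end{equation}
Removing it matters. Taken literally, \eqref{constraint} is incompatible with \eqref{bounds} and \eqref{blowup}, whereas blow-up does occur when the sum is a constant tending to $-\infty$; see the Appendix. Our proof uses no assumption on this sum.

Let us recall how the theorem has been proved so far. Following \cite{JWY}, Liu and Wang select finitely many bubbling disks and enlarge each of them through scales of fast and slow decay. At every slow scale they find an entire, possibly singular, solution of a smaller system, whose mass is known from classification theorems. They then show that no mass is lost between these scales, and merge the disks group by group. The extensions to singular sources and higher rank by Cui--Wei--Yang--Zhang \cite{CWYZ} and Cui--Nie--Yang \cite{CNY} follow the same scheme. Nie \cite{Nie} avoids it by using holomorphic $W$-invariants, but he treats Cartan matrices of finite type only.

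We replace the whole scheme by a change of unknown. The Liouville bubbles $e^u=8\varepsilon^2(\varepsilon^2+|z|^2)^{-2}$ satisfy $\frac12e^u=\Delta\log(\varepsilon^2+|z|^2)$. They blow up as $\varepsilon\to0$, but $\varepsilon^2+|z|^2$ converges smoothly to $|z|^2$. The same happens for every sequence in Theorem \ref{thm:main}. If $\tau>0$ and $\Delta\log\tau=\frac12e^{u^i}$, then we show that
\begin{equation}\label{key}
\Delta^m\tau\ge0\qquad\text{for all }m\ge0.
\end{equation}
Hence an upper bound for $\tau$ controls all its derivatives. The limit of the functions $\tau$ is smooth and nonnegative, so its order of vanishing at $0$ is an even number $2d$, and the divergence theorem gives $\s_i=4d$. Apart from elementary calculus, we use only the maximum principle, mean value properties and interior estimates for $\Delta$.

The algebra behind \eqref{key} is classical. The function $\tau$ is a tau function of the Toda lattice. Such functions are matrix coefficients of highest weight representations \cite{LSa}, in particular of the Fock space spanned by Young diagrams \cite{JM,UT}. In finite type, Lie-theoretic formulas for solutions were used to compute total masses in \cite{KLNW}. The commutation relation in Lemma \ref{lem:pos} is a weighted form of the one for Young's lattice \cite{St}. Geometrically, \eqref{key} reflects the fact that $\tau$ is the squared norm of a holomorphic curve in a Hilbert space, as in Calabi's work \cite{Ca}. The holomorphic function in Lemma \ref{lem:T} is the stress tensor of conformal affine Toda theory \cite{BB}, and reading the Pohozaev identity off such a quadratic invariant is done in \cite{Nie} for finite type. What we add is the use of \eqref{key} as an a priori estimate that survives blow-up; we know of no earlier instance of this. Everything needed is proved below. The method depends on the exact form of the equations, and it does not cover the variable coefficients mentioned after Theorem 1.1 in \cite{LW}.

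Section \ref{sec:basic} contains the proof of \eqref{key} and three short lemmas. In Section \ref{sec:local} we derive the quantization and the Pohozaev identity, and Section \ref{sec:proof} deduces Theorem \ref{thm:main}. Section \ref{sec:affine} records the result for the affine Toda system of $SU(N)$. The Appendix, which is not used in the proofs, discusses \eqref{constraint}.

\section{Some basic lemmas}\label{sec:basic}

It is convenient to work with the Toda lattice
\begin{equation}\label{lattice}
-\Delta U^n=e^{U^n}-\tfrac12e^{U^{n-1}}-\tfrac12e^{U^{n+1}}\quad\text{in }B_1,\qquad n\in\Z.
\end{equation}
A solution of \eqref{sys} gives the solution of \eqref{lattice} of period $4$ in $n$ with
\begin{equation}\label{fold}
(U^1,U^2,U^3,U^4)=(u^1,u^3,u^2,u^3).
\end{equation}
Write $\p=\p/\p z$ and $\pb=\p/\p\bar z$, so that $\Delta=4\p\pb$. In terms of $\rho_n=\frac18e^{U^n}$, system \eqref{lattice} reads
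\begin{equation}\label{rho}
\p\pb\log\rho_n=\rho_{n-1}-2\rho_n+\rho_{n+1}.
\end{equation}

We begin with the main lemma.

\begin{lem}\label{lem:pos}
Let $(U^n)$ solve \eqref{lattice}, and let $\tau>0$ be a smooth function on $B_1$ with $\Delta\log\tau=\frac12e^{U^n}$ for some $n$. Then $\Delta^m\tau\ge0$ for all $m\ge0$.
\end{lem}

\begin{proof}
After shifting the index we have $n=0$, that is, $\p\pb\log\tau=\rho_0$. We will write $\Delta^m\tau$ as a sum of squares indexed by Young diagrams.

A Young diagram is a finite set of boxes $\lambda=\{(a,b):1\le a\le\ell,\ 1\le b\le\lambda_a\}$, where $\lambda_1\ge\dots\ge\lambda_\ell\ge1$ and $\ell\ge0$. We put $\lambda_{\ell+1}=0$. Unions and intersections of diagrams are diagrams. Write $\lambda\nearrow\mu$ if the diagram $\mu$ is $\lambda$ with one box added, and define
\[
w_\lambda=\tau\prod_{(a,b)\in\lambda}\rho_{b-a}>0.
\]

\medskip
\noindent\textbf{Step 1.} For every $\lambda$,
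\begin{equation}\label{curv}
\p\pb\log w_\lambda=\sum_{\mu:\,\lambda\nearrow\mu}\frac{w_\mu}{w_\lambda}-\sum_{\nu:\,\nu\nearrow\lambda}\frac{w_\lambda}{w_\nu}.
\end{equation}

By \eqref{rho}, the contribution of row $a$ to the left side telescopes to
\[
(\rho_{\lambda_a+1-a}-\rho_{\lambda_a-a})-(\rho_{1-a}-\rho_{-a}).
\]
Summing over $a=1,\dots,\ell$ and adding $\p\pb\log\tau=\rho_0$, we get
\[
\p\pb\log w_\lambda=\sum_{a=1}^{\ell+1}\rho_{\lambda_a+1-a}-\sum_{a=1}^{\ell}\rho_{\lambda_a-a}.
\]
If $\lambda_a=\lambda_{a+1}$, then term $a+1$ of the first sum cancels term $a$ of the second. The terms left in the first sum are those for which the box $(a,\lambda_a+1)$ can be added to $\lambda$. Those left in the second are those for which $(a,\lambda_a)$ can be removed. This is \eqref{curv}.

\medskip
\noindent\textbf{Step 2.} Two commuting operators.

Consider families $s=(s_\lambda)$ of smooth complex functions on $B_1$, only finitely many of them nonzero. Let $\pb$ act on each component, and put
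\[
(\nabla s)_\lambda=\frac{\p(w_\lambda s_\lambda)}{w_\lambda},\qquad
(Rs)_\lambda=\sum_{\nu:\,\nu\nearrow\lambda}s_\nu,\qquad
(Ls)_\lambda=\sum_{\mu:\,\lambda\nearrow\mu}\frac{w_\mu}{w_\lambda}\,s_\mu.
\]
We claim that $D=\nabla+R$ and $\bar D=\pb-L$ commute. Directly from the definitions,
\[
[\pb,R]=0,\qquad [L,\nabla]=0,\qquad ([\pb,\nabla]s)_\lambda=(\p\pb\log w_\lambda)\,s_\lambda.
\]
Moreover,
\[
([L,R]s)_\lambda=\sum_{\mu,\kappa:\ \lambda\nearrow\mu,\ \kappa\nearrow\mu}\frac{w_\mu}{w_\lambda}\,s_\kappa
\ -\sum_{\nu,\kappa:\ \nu\nearrow\lambda,\ \nu\nearrow\kappa}\frac{w_\kappa}{w_\nu}\,s_\kappa.
\]
A diagram $\kappa\ne\lambda$ occurs in either sum exactly when $\kappa\setminus\lambda$ and $\lambda\setminus\kappa$ are single boxes. It then occurs once in each, with $\mu=\lambda\cup\kappa$ and $\nu=\lambda\cap\kappa$. The two terms cancel because $w_{\lambda\cup\kappa}w_{\lambda\cap\kappa}=w_\lambda w_\kappa$. The terms with $\kappa=\lambda$ add up to $s_\lambda$ times the right side of \eqref{curv}. Hence $[\bar D,D]=[\pb,\nabla]-[L,R]=0$.

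\medskip
\noindent\textbf{Step 3.} The sum of squares.

Let $\langle s,t\rangle=\sum_\lambda w_\lambda s_\lambda\overline{t_\lambda}$, which is a function on $B_1$. Then $\p\langle s,t\rangle=\langle\nabla s,t\rangle+\langle s,\pb t\rangle$ and $\langle Rs,t\rangle=\langle s,Lt\rangle$. Therefore
\[
\p\langle s,t\rangle=\langle Ds,t\rangle+\langle s,\bar Dt\rangle,\qquad
\pb\langle s,t\rangle=\langle\bar Ds,t\rangle+\langle s,Dt\rangle,
\]
the second identity following from the first by conjugation. If $\bar Ds=0$, then $\bar D(Ds)=0$ by Step 2, and so
\[
\pb\p\langle s,s\rangle=\pb\langle Ds,s\rangle=\langle Ds,Ds\rangle.
\]
Now take $s_\emptyset=1$ and $s_\lambda=0$ for $\lambda\neq\emptyset$. Then $\bar Ds=0$ and $\langle s,s\rangle=\tau$. By induction on $m$,
\[
\Delta^m\tau=4^m\langle D^ms,D^ms\rangle\ge0.\qedhere
\]
\end{proof}

The next lemma turns positivity into compactness. It is an analogue of Bernstein's theorem on absolutely monotone functions \cite{Be}.

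\begin{lem}\label{lem:cpt}
Let $\tau_k\in C^\infty(B_1)$ satisfy $\tau_k\le1$ and $\Delta^m\tau_k\ge0$ for all $m\ge0$. Then a subsequence converges in $C^\infty_{loc}(B_1)$.
\end{lem}

\begin{proof}
Let $\chi\in C_c^\infty(B_\varepsilon)$ be radial and nonnegative with integral $1$. Since $\Delta^m\tau_k$ is subharmonic and $0\le\tau_k\le1$, in $B_{1-\varepsilon}$ we have
\[
0\le\Delta^m\tau_k\le\chi*\Delta^m\tau_k=(\Delta^m\chi)*\tau_k\le\|\Delta^m\chi\|_{L^1}.
\]
Interior estimates for $\Delta$ now bound $\tau_k$ in $H^{2m}_{loc}(B_1)$ for every $m$, and the Sobolev and Arzel\`a--Ascoli theorems apply.
\end{proof}

The limit will be described by the following observation.

\begin{lem}\label{lem:taylor}
Let $\tau\ge0$ be smooth near $0$ and satisfy $\tau\Delta\tau\ge|\nabla\tau|^2$. If $\tau$ does not vanish to infinite order at $0$, then there are $c>0$ and an integer $d\ge0$ such that
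\[
r^{-2d}\tau(rz)\to c|z|^{2d}\quad\text{in }C^\infty_{loc}(\C)\text{ as }r\to0.
\]
\end{lem}

\begin{proof}
Let $P$ be the first nonzero homogeneous term in the Taylor series of $\tau$, and let $j$ be its degree. Then $r^{-j}\tau(rz)\to P(z)$ in $C^\infty_{loc}(\C)$, so $P\ge0$ and $P\Delta P\ge|\nabla P|^2$. For $P=|z|^jq(\theta)$ the last inequality is $qq''\ge(q')^2$. Integration over the circle gives $-\int(q')^2\ge\int(q')^2$. Thus $q$ is a constant $c>0$. Since $P(-z)=(-1)^jP(z)$, the degree $j$ is even.
\end{proof}

Finally we give the conservation law behind the Pohozaev identity.

\begin{lem}\label{lem:T}
Let $(U^n)$ solve \eqref{lattice}, let $\Delta v^n=\frac12e^{U^n}$, and suppose that $U^n$ and $v^n$ have period $N$ in $n$. Then the functions
\begin{equation}\label{h}
h^n=U^n-v^{n-1}+2v^n-v^{n+1}
\end{equation}
are harmonic, and the function
\begin{equation}\label{T}
T=\sum_{n=1}^N\Big(\p^2v^n+\tfrac12(\p v^{n+1}-\p v^n)^2-\p h^n\,\p v^n\Big)
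\end{equation}
is holomorphic in $B_1$.
\end{lem}

\begin{proof}
The first statement is \eqref{lattice}. For the second, use $\p\pb v^n=\rho_n$ and $\p\rho_n=\rho_n\p U^n$, and sum by parts:
\begin{align*}
\pb T&=\sum_{n=1}^N\Big(\rho_n\p U^n+(\rho_{n+1}-\rho_n)\,\p(v^{n+1}-v^n)-\rho_n\p h^n\Big)\\
&=\sum_{n=1}^N\rho_n\,\p\big(U^n-v^{n-1}+2v^n-v^{n+1}-h^n\big)=0.\qedhere
\end{align*}
\end{proof}

\section{Local blow-up behavior}\label{sec:local}

In this section $(U_k^n)_{n\in\Z}$, $k=1,2,\dots$, is a sequence of solutions of \eqref{lattice}. We define $v^n_k\in C^\infty(B_1)\cap C(\overline{B_1})$ by
\[
\Delta v^n_k=\tfrac12e^{U^n_k}\ \text{ in }B_1,\qquad v^n_k=0\ \text{ on }\p B_1.
\]
The quantization of one component requires only an energy bound for that component.

\begin{thm}\label{thm:local}
Fix $n$ and assume $\int_{B_1}e^{U^n_k}\,dx\le C$. Then there are an integer $d_n\ge0$, numbers $c_n>0$ and $r_0\in(0,\frac12)$, and a subsequence along which the following hold.
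\begin{itemize}
\item[(1)] $v^n_k\to v^n$ in $C^\infty_{loc}(B_{r_0}\setminus\{0\})$, and as $z\to0$,
\begin{equation}\label{asym}
|z|^{-2d_n}e^{v^n}\to c_n,\qquad z\,\p v^n\to d_n,\qquad z^2\p^2v^n\to-d_n.
\end{equation}
\item[(2)] $\displaystyle\frac1{2\pi}\lim_{\delta\to0}\lim_{k\to\infty}\int_{B_\delta}e^{U^n_k}\,dx=4d_n$.
\item[(3)] If $d_n=0$, then $U^n_k$ is uniformly bounded above in a fixed neighborhood of $0$.
\end{itemize}
\end{thm}

\begin{proof}
We drop the index $n$ and put $\tau_k=e^{v_k}$. The maximum principle gives $\tau_k\le1$. By Lemmas \ref{lem:pos} and \ref{lem:cpt}, a subsequence converges in $C^\infty_{loc}(B_1)$ to a function $\tau\ge0$. Since $\tau_k\Delta\tau_k-|\nabla\tau_k|^2=\tau_k^2\Delta v_k\ge0$, we have $\tau\Delta\tau\ge|\nabla\tau|^2$.

Let $\bar v_k(r)$ be the mean of $v_k$ on $\p B_r$. By the divergence theorem,
\begin{equation}\label{flux}
r\,\bar v_k'(r)=\frac1{4\pi}\int_{B_r}e^{U_k}\,dx\le M,
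\end{equation}
with $M$ independent of $k$ and $r$. As $\bar v_k(1)=0$, it follows that $\bar v_k(r)\ge M\log r$, so $\max_{\p B_r}\tau_k\ge r^M$ for $0<r<1$. The limit $\tau$ obeys the same bound, and hence does not vanish to infinite order at $0$. Lemma \ref{lem:taylor} now provides $c$ and $d$.

In particular $\tau>0$ in a punctured disk $B_{r_0}\setminus\{0\}$, and there $v_k\to v=\log\tau$ in $C^\infty_{loc}$. Moreover, as $r\to0$,
\[
v(rz)-2d\log r\to\log c+d\log|z|^2\quad\text{in }C^\infty_{loc}(\C\setminus\{0\}).
\]
Evaluating this limit and its first two $z$-derivatives on $|z|=1$ gives \eqref{asym}. This proves (1).

For $0<\delta<r_0$, the identity in \eqref{flux} shows that $\frac1{2\pi}\int_{B_\delta}e^{U_k}\,dx\to2\delta\,\bar v'(\delta)$ as $k\to\infty$. The limit is the mean of $4\operatorname{Re}(z\,\p v)$ on $\p B_\delta$, which tends to $4d$ as $\delta\to0$. This proves (2).

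If $d=0$, then $\tau(0)>0$, so $e^{U_k}=2\Delta\log\tau_k$ converges uniformly near $0$. This proves (3).
\end{proof}

The bound on the boundary oscillation is needed only for the Pohozaev identity.

\begin{prop}\label{prop:poh}
Suppose that $U^n_k$ has period $N$ in $n$, and that $\int_{B_1}e^{U^n_k}\,dx\le C$ and $\osc_{\p B_1}U^n_k\le C$ for all $n$. Take a subsequence along which Theorem \ref{thm:local} holds for all $n$. Then
\begin{equation}\label{poh}
\sum_{n=1}^N(d_{n+1}-d_n)^2=2\sum_{n=1}^Nd_n.
\end{equation}
\end{prop}

\begin{proof}
Define $h^n_k$ and $T_k$ by \eqref{h} and \eqref{T}. The harmonic function $h^n_k$ equals $U^n_k$ on $\p B_1$, so its oscillation in $B_1$ is at most $C$. Along a further subsequence, $\p h^n_k$ therefore converges uniformly in $B_{1/2}$ to a bounded function. By Theorem \ref{thm:local}(1), $T_k$ then converges locally uniformly in a punctured disk about $0$ to a function $T$, and \eqref{asym} gives
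\[
\lim_{z\to0}z^2T(z)=\sum_{n=1}^N\Big(-d_n+\tfrac12(d_{n+1}-d_n)^2\Big).
\]
On the other hand, $T_k$ is holomorphic in $B_1$, so $z^2T_k$ has mean zero on every circle $\p B_r$. The same holds for $z^2T$ when $r$ is small. Hence the limit above is $0$.
\end{proof}

\section{Proof of main theorem \ref{thm:main}}\label{sec:proof}

Define $U^n_k$ by \eqref{fold} and extend it with period $4$. By \eqref{bounds}, Theorem \ref{thm:local} applies to every component, and along a subsequence
\[
(\s_1,\s_3,\s_2,\s_3)=4(d_1,d_2,d_3,d_4).
\]
Thus $\s_i\in4\Z_{\ge0}$ for $i=1,2,3$. Multiplying \eqref{poh} by $16$ gives
\[
2(\s_1-\s_3)^2+2(\s_2-\s_3)^2=8(\s_1+\s_2+2\s_3).
\]
Suppose that $\s_1=\s_2=\s_3=0$. By Theorem \ref{thm:local}(3), the $u^i_k$ are uniformly bounded above in some $B_r$. By the first part of \eqref{blowup}, they are also uniformly bounded above in $\overline{B_1}\setminus B_r$. This contradicts the second part of \eqref{blowup}. Therefore $(\s_1,\s_2,\s_3)\in\mathbf V$. \qed

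\section{Affine Toda system for $SU(N)$}\label{sec:affine}

The period $4$ and the symmetry in \eqref{fold} played no role above. Solutions of \eqref{lattice} of period $N$ form the affine Toda system for $SU(N)$, and we obtain the following.

\begin{thm}\label{thm:N}
Let $N\ge2$, and let $(U^n_k)$ be a sequence of solutions of \eqref{lattice} of period $N$ whose components satisfy \eqref{bounds} and \eqref{blowup}. Then their local masses $\s_1,\dots,\s_N$ lie in $4\Z_{\ge0}$, are not all zero, and satisfy
\[
\sum_{n=1}^N(\s_{n+1}-\s_n)^2=8\sum_{n=1}^N\s_n,\qquad\text{where }\s_{N+1}=\s_1.
\]
\end{thm}

\begin{proof}
By Theorem \ref{thm:local}(2) we have $\s_n=4d_n$, and the identity is \eqref{poh}. If all the masses vanished, Theorem \ref{thm:local}(3) would contradict \eqref{blowup}, as in Section \ref{sec:proof}.
\end{proof}

For $N=2$ this gives the quantization for the sinh-Gordon equation \cite{JWYZ}. For $N=3$ it is \cite[Theorem 5.1]{LW}; the constant printed as $12$ in the arXiv version should be $8$, as the mass vector $(4,0,0)$ of a single bubble shows. Larger $N$ were left open in \cite{LW} and treated in \cite{CNY}, where singular sources are also allowed.

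\section{Appendix}

We justify the two statements about \eqref{constraint} made in the Introduction.

\begin{prop}
No sequence of solutions of \eqref{sys} satisfies \eqref{bounds}, \eqref{blowup} and \eqref{constraint} together.
\end{prop}

\begin{proof}
Suppose one does, and use the notation of Sections \ref{sec:local} and \ref{sec:proof}. On $\p B_1$ the $u^i_k$ are bounded above by \eqref{blowup}, hence also below by \eqref{constraint}. So the harmonic functions $h^n_k$ are uniformly bounded. By \eqref{h}, the energy bound and Fatou's lemma, $\exp(v^{n-1}-2v^n+v^{n+1})$ is integrable near $0$. By \eqref{asym}, this function is comparable to $|z|^{2(d_{n-1}-2d_n+d_{n+1})}$. Hence the integer $d_{n-1}-2d_n+d_{n+1}$ is nonnegative for every $n$. A periodic convex sequence is constant, so \eqref{poh} forces $d_n=0$ for all $n$. This contradicts Theorem \ref{thm:main}.
\end{proof}

Without \eqref{constraint}, the hypotheses of Theorem \ref{thm:main} can be satisfied. If $-\Delta w=e^w-te^{-w}$ with $t>0$, then $(w,\,w,\,\log t-w)$ solves \eqref{sys}, and $u^1+u^2+2u^3=2\log t$. Let $w$ be the radial solution with $e^{w(0)}=8/\varepsilon^2$. For fixed $\varepsilon$ and $t\to0$, it converges uniformly on $\overline{B_1}$ to $\log\big(8\varepsilon^2(\varepsilon^2+|z|^2)^{-2}\big)$. Letting $\varepsilon_k\to0$, and $t_k\to0$ fast enough, we obtain a sequence satisfying \eqref{bounds} and \eqref{blowup} with local masses $(4,4,0)$. The bubble towers of Grossi--Pistoia \cite{GP} give examples with arbitrarily large masses.

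\end{document}
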